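\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{mthm}[dfn]{Main Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{cor}[dfn]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\De}{\Delta}
\newcommand{\si}{\sigma}
\newcommand{\tits}{\partial_{Tits}}
\newcommand{\tangle}{\angle_{Tits}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\Pol}{\mathcal P_n}
\newcommand{\Sst}{\mathcal S_n}
\newcommand{\pos}[1]{\xrightarrow{\;#1\;}}
\newcommand{\topic}[1]{\par\medskip\noindent\textbf{#1}}

\begin{document}

\title{Side lengths of polygons in buildings:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Kapovich, Leeb and Millson proved that the set of vector valued side lengths of $n$-gons in a thick Euclidean building is determined by its spherical Coxeter complex. We give a short proof of this theorem in full generality. A quadratic inequality and Banach's fixed point theorem yield almost closed polygons in the cone over the Tits boundary. They can be closed up because the Weyl group is finite. A single induction along a gallery then carries them into any thick building of the same spherical type.
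\end{abstract}

\tableofcontents

\section{Introduction}

In a tree containing an infinite tripod, every triple of numbers obeying the triangle inequalities is realized by a triangle. It does not matter where else, or how much, the tree branches. Kapovich, Leeb and Millson \cite{KLM} discovered that this independence persists in higher rank. There the length of an oriented segment is a vector in the Euclidean Weyl chamber $\De$, the cone over the spherical Weyl chamber $\De_{sph}$. For a Euclidean building $X$, let $\Pol(X)\subset\De^n$ consist of the tuples of side lengths of oriented $n$-gons in $X$. Throughout, $n\ge3$.

\begin{mthm}[{\cite[Theorem 1.1]{KLM}}]
\label{main}
If $X$ and $X'$ are thick Euclidean buildings with the same spherical Weyl chamber, then $\Pol(X)=\Pol(X')$.
\end{mthm}

The affine Weyl groups of $X$ and $X'$ may differ. The buildings need not be discrete or locally compact, and the spherical Weyl group need not be crystallographic.

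As in \cite{KLM}, the proof passes through the boundary at infinity. For a spherical building $B$, let $\Sst(B)\subset\De^n$ be the set of weights of semistable configurations on $B$, see section \ref{sec:vectors}. We prove three inclusions.

\begin{thm}
\label{chain}
Let $X$ and $X'$ be Euclidean buildings with the same spherical Weyl chamber, and let $X'$ be thick. Then
\[
\Pol(X)\subset\Sst(\tits X)\subset\Pol(\Cone(\tits X))\subset\Pol(X').
\]
\end{thm}

Besides the Main Theorem, this recovers \cite[Theorem 1.3]{KLM} and the thick case of \cite[Theorem 1.2]{KLM}:

\begin{cor}
\label{weights}
If a thick Euclidean building $X$ and a thick spherical building $B$ have the same spherical Weyl chamber, then $\Pol(X)=\Sst(B)$.
\end{cor}

The route through these four sets is due to Kapovich, Leeb and Millson, and so is the short argument for the first inclusion. The work in their proof lies in the other two inclusions, and these are the steps that we replace.

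For the second inclusion they find a fixed point of a $1$-Lipschitz map $\Phi$ of the cone. They show that its orbits are bounded, by constructing a polyhedral approximation to the distance from the tip and studying $\Phi$ on the stars of all faces. They also prove a fixed point theorem for $1$-Lipschitz maps of Hadamard spaces with bounded orbits. The later accounts known to us, \cite[sec.\ 5]{BCGR} and the appendix to \cite{Kumar}, likewise rest on a fixed point of $\Phi$. Balser \cite{Balser} uses ultralimits to obtain a fixed point in $X$ itself.

We need neither a fixed point of $\Phi$ nor bounded orbits. Expanding a square shows that $|\Phi(y)|^2-|y|^2$ is bounded above. For $t<1$ close to $1$, the fixed point of the strict contraction $t\Phi$ therefore gives an almost closed polygon. This suffices, since in a cone the closing condition is described by finitely many polyhedral cones. Passing from $\Phi$ to $t\Phi$ is a classical device for nonexpansive maps, see \cite{Browder}. A related closedness property of side length sets was proved by Ramos-Cuevas \cite[sec.\ 5]{Ramos}, by a different argument which uses the results of \cite{KLM}.

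For the third inclusion, \cite{KLM} uses a transfer theorem for refined side lengths. It is proved for both spherical and Euclidean buildings, by an induction along a subdivided side nested in an induction on the dimension. We only copy one closed gallery, with all sectors based at one point. The bookkeeping is the familiar one for distinguished subexpressions \cite{Deodhar} and for unfolding positively folded galleries, see \cite{GL} and \cite[sec.\ 3]{BCGR}.

The earlier methods also give finer results, on refined side lengths \cite{KLM} and on polygons with a prescribed Gauss map \cite{Balser}. We neither use nor reprove these. Our only inputs are Banach's fixed point theorem, the closedness of finitely generated convex cones, and the foundational facts collected in the next section.

\section{Preliminaries}

This section fixes notation and lists the standard facts that we use. References are \cite[part II]{BH} for CAT(0) spaces, \cite[ch.\ 4--5]{AB} for galleries and Weyl distances, and \cite[ch.\ 3--4]{KL} for the metric geometry of buildings.

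\subsection{Coxeter complexes}

Let $W$ be a finite reflection group on a Euclidean vector space $V\neq0$. Fix a closed Weyl chamber $\De\subset V$. The set $S$ of reflections in the facets of $\De$ generates $W$. Hence an isometry of spherical Weyl chambers identifies the corresponding triples $(V,W,\De)$, and we keep this triple fixed. For $a\in V$, let $a^+$ be the unique point of $Wa\cap\De$. The longest element $w_0\in W$ maps $\De$ to $-\De$, and every reduced word in $S$ can be prolonged to a reduced word for $w_0$.

An affine Weyl group $W_{aff}$ with linear part $W$ is the semidirect product of $W$ and a group of translations. We may thus let it act on $V$ so that the stabilizer of $0$ is $W$.

\subsection{Buildings}

\topic{Spherical buildings.}
Let $B$ be a spherical building modelled on the unit sphere of $V$ with Weyl group $W$. Any two chambers $c,c'$ lie in an apartment. If a chart for it identifies $c$ with the chamber given by $\De$, and $c'$ with the one given by $w\De$, then $w=\delta(c,c')$ is their \emph{Weyl distance}. A \emph{gallery} of type $(s_1,\dots,s_k)\in S^k$ is a sequence of chambers $c_0,\dots,c_k$ with $\delta(c_{j-1},c_j)=s_j$.

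\begin{itemize}
\item[(B1)] A gallery is minimal if and only if its type is a reduced word. In that case $\delta(c_0,c_k)=s_1\cdots s_k$, and every apartment containing $c_0$ and $c_k$ contains the gallery.
\item[(B2)] If $\delta(c,c')=u$ and $\delta(c',c'')=s\in S$, then $\delta(c,c'')$ is $us$ or $u$. The value $u$ occurs only if $us$ is shorter than $u$, that is, if the wall between $u\De$ and $us\De$ separates $\De$ from $u\De$.
\end{itemize}

\topic{Euclidean buildings.}
A Euclidean building $X$ is a CAT(0) space with a maximal atlas of isometric \emph{charts} $f:V\to X$, whose transition maps are restrictions of elements of $W_{aff}$. The images of the charts are the \emph{apartments}. Each segment, ray and complete geodesic lies in an apartment. We fix a base point $o\in X$ which is the image of $0$ under some chart.

\begin{itemize}
\item[(B3)] The Tits boundary $\tits X$ and the space of directions $\Sigma_oX$ are spherical buildings with Weyl group $W$. Charts of $X$ induce charts of $\tits X$, and those with $f(0)=o$ induce charts of $\Sigma_oX$.
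\end{itemize}

The building is \emph{thick} if it branches along each wall, that is, each wall bounds at least three half-apartments with disjoint interiors. The flats parallel to a wall $H$ fill out the product of $H$ with a tree, and the lines in this tree give apartments. So thickness takes the following form.

\begin{itemize}
\item[(B4)] Let $X$ be thick, and let a wall $H$ divide an apartment $A$ into halves $A^\pm$. Then there is a half-apartment $D$ with $D\cap A=H$ such that $A^+\cup D$ and $A^-\cup D$ are apartments.
\end{itemize}

\topic{Cones.}
The Euclidean cone $\Cone(B)$ over a spherical building $B$ is a complete CAT(0) space. It is a Euclidean building with $W_{aff}=W$ and Tits boundary $B$, and it is thick if $B$ is. Its apartments are the cones over those of $B$. Its base point is the tip, which we denote by $0$.

\topic{Busemann functions.}
The Busemann function $b_\eta$ of a point $\eta\in\tits X$ is convex and $1$-Lipschitz. Along a unit speed ray $\rho$ with endpoint $\xi$ it satisfies
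\begin{equation}
\label{slope}
\lim_{r\to\infty}b_\eta(\rho(r))/r=-\cos\tangle(\xi,\eta).
\end{equation}
Indeed, the limit depends on $\rho$ only through $\xi$, so it can be computed in an apartment with $\xi$ and $\eta$ in its boundary.

\section{Transfer of polygons out of a cone}

\subsection{Sectors and side lengths}

Let $X$ be a Euclidean building. The \emph{$\De$-length} of a pair of points is defined by $\si(f(a),f(b))=(b-a)^+$, for any chart $f$ whose image contains the pair. An \emph{$n$-gon} is a family of points $x_i$, $i\in\Z/n\Z$, and its side lengths are the vectors $\si(x_{i-1},x_i)$.

By a \emph{sector} we mean a map $q=f|_\De$, where $f$ is a chart with $f(0)=o$. It determines one chamber in $\tits X$ and one in $\Sigma_oX$. For $w\in W$ we write
\[
q\pos{w}q'
\]
if there is a chart $f$ with $q=f|_\De$ and $q'=f\circ w|_\De$. By the compatibility of charts, this holds for some $w$ exactly when the two sectors lie in a common apartment. Then $w$ is the Weyl distance of their chambers, both in $\tits X$ and in $\Sigma_oX$, and
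\begin{equation}
\label{length}
\si(q(a),q'(b))=(wb-a)^+\qquad\text{for all }a,b\in\De .
\end{equation}

We identify the sectors of $\Cone(B)$ with the chambers of $B$. Any two of them satisfy $c\pos{w}c'$ with $w=\delta(c,c')$. In a general building two sectors need not lie in an apartment, but we have the following criterion. It extends the well-known case of sectors with opposite germs, compare \cite{Parreau}.

\begin{lem}
\label{reduced}
If $q_0\pos{s_1}q_1\pos{s_2}\cdots\pos{s_k}q_k$ and $w=s_1\cdots s_k$ is a reduced word, then $q_0\pos{w}q_k$.
\end{lem}

\begin{proof}
Prolong the word to a reduced word $s_1\cdots s_m$ for $w_0$. Prolong the sequence of sectors accordingly, using $f|_\De\pos{s}f\circ s|_\De$. By (B1) and (B3), the sectors $q_0,\dots,q_m$ determine minimal galleries in $\Sigma_oX$ and in $\tits X$.

The ends of the gallery in $\Sigma_oX$ are opposite chambers. So there are rays from $o$ through the interiors of $q_0$ and $q_m$ which make the angle $\pi$. They form a complete geodesic, which lies in an apartment $A$. Now $\tits A$ contains the two ends of the gallery at infinity, and hence all of it, by (B1). As $o\in A$, all the sectors $q_j$ lie in $A$. Thus $q_0\pos{u}q_k$ for some $u$, and the gallery at infinity shows that $u=w$.
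\end{proof}

\subsection{Copying a closed gallery}

\begin{prop}
\label{transfer}
Let $B$ be a spherical building and $X$ a thick Euclidean building, both with spherical Weyl group $W$. Then $\Pol(\Cone(B))\subset\Pol(X)$.
\end{prop}

\begin{proof}
Let $c_0,\dots,c_N=c_0$ be a closed gallery in $B$ of type $(s_1,\dots,s_N)$, and put $u_j=\delta(c_0,c_j)$. Starting from any sector $q_0$ in $X$, we construct sectors $q_j$ with
\[
q_{j-1}\pos{s_j}q_j\qquad\text{and}\qquad q_0\pos{u_j}q_j .
\]
Suppose that $q_{j-1}$ has been found. Write $u=u_{j-1}$ and $s=s_j$, and take a chart $f$ with $q_0=f|_\De$ and $q_{j-1}=f\circ u|_\De$. If $u_j=us$, put $q_j=f\circ us|_\De$.

Otherwise, by (B2), we have $u_j=u$, and the wall between $u\De$ and $us\De$ divides $V$ into half-spaces $V^+\supset\De$ and $V^-\supset u\De$. Let $D$ be a third half-apartment along the image of this wall, as in (B4). Let $f'$ be the chart for $f(V^+)\cup D$ which agrees with $f$ on $V^+$, and put $q_j=f'\circ u|_\De$. The chart $f'$ shows that $q_0\pos{u}q_j$. The sectors $q_{j-1}$ and $q_j$ are distinct, share their facet of type $s$, and lie in the apartment $f(V^-)\cup D$. Hence $q_{j-1}\pos{s}q_j$.

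This completes the construction. Since $u_N=1$, we have $q_N=q_0$.

Now consider an $n$-gon in $\Cone(B)$. Choose a sector containing each vertex, and join consecutive ones by minimal galleries in $B$. We obtain a closed gallery and indices $0=j_0\le j_1\le\dots\le j_n=N$ such that the $i$-th vertex is $c_{j_i}(a_i)$ with $a_i\in\De$, $a_0=a_n$. Copy the gallery into $X$ as above. Lemma \ref{reduced} gives $q_{j_{i-1}}\pos{w_i}q_{j_i}$ with $w_i=\delta(c_{j_{i-1}},c_{j_i})$. By (\ref{length}), the $n$-gon with vertices $q_{j_i}(a_i)$ has the same side lengths as the given one.
\end{proof}

\section{Polygons and semistable configurations}

It remains to move polygons from a Euclidean building into the cone over its Tits boundary. In section \ref{sec:vectors} we express semistability in terms of this cone. Sections \ref{sec:gauss} and \ref{sec:contraction} lead from polygons to semistable configurations and back, and section \ref{sec:proofs} puts the pieces together.

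\subsection{Weighted configurations as vectors in a cone}
\label{sec:vectors}

Let $B$ be a spherical building and $C=\Cone(B)$. For $y\in C$ and $t\ge0$, let $|y|=d(0,y)$, and let $ty$ be the image of $y$ under scaling by $t$. Define
\[
\langle y,v\rangle=|y|\,|v|\cos\angle_0(y,v),
\qquad
y+v=2\cdot(\text{midpoint of $y$ and $v$}),
\]
where the product is zero if $y$ or $v$ is the tip. In every apartment these are the usual scalar product and sum; compare \cite{Cornut} for such operations. The sum is not associative in general. Since $y$ and $v$ lie in an apartment,
\begin{equation}
\label{square}
|y+v|^2=|y|^2+2\langle y,v\rangle+|v|^2,
\qquad
\si(y,y+v)=\si(0,v).
\end{equation}
In particular $d(y,y+v)=|v|$. Moreover, for all $y,z,v\in C$,
\begin{equation}
\label{lipschitz}
d(y+v,z+v)\le d(y,z),
\qquad
\langle z,v\rangle\le\langle y,v\rangle+|v|\,d(y,z).
\end{equation}
The first inequality is the CAT(0) inequality for the midpoints of two sides of a triangle. The second holds because, for $|v|=1$, the function $\langle\cdot,v\rangle=\lim_{r\to\infty}(r-d(\cdot,rv))$ is a limit of $1$-Lipschitz functions.

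We regard a point $\xi\in B$ with a weight $m\ge0$ as the point $m\xi\in C$. The notion of semistability of \cite{KLM} then reads as follows.

\begin{dfn}
A \emph{configuration} on $B$ is a tuple $(v_1,\dots,v_n)\in C^n$. Its \emph{weights} are the vectors $\si(0,v_i)\in\De$. It is \emph{semistable} if
\[
\sum_{i=1}^n\langle y,v_i\rangle\le0\qquad\text{for all }y\in C .
\]
The tuples of weights of semistable configurations form the set $\Sst(B)$.
\end{dfn}

\subsection{From polygons to configurations: extending the sides}
\label{sec:gauss}

The next lemma comes from the Gauss map construction of \cite[sec.\ 4.2]{KLM}. We include the proof.

\begin{lem}
\label{gauss}
For every Euclidean building $X$ we have $\Pol(X)\subset\Sst(\tits X)$.
\end{lem}

\begin{proof}
Let $(x_i)$ be an $n$-gon and $m_i=d(x_{i-1},x_i)$. Inside an apartment, extend the $i$-th side to a ray starting at $x_{i-1}$. Let $\xi_i$ be its endpoint and $v_i=m_i\xi_i$. Then $\si(0,v_i)=\si(x_{i-1},x_i)$. For $\eta\in\tits X$, the convexity of $b_\eta$ along this ray and (\ref{slope}) give
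\[
b_\eta(x_i)-b_\eta(x_{i-1})\le-m_i\cos\tangle(\xi_i,\eta)=-\langle\eta,v_i\rangle .
\]
The left-hand sides add up to zero. Hence $(v_1,\dots,v_n)$ is semistable.
\end{proof}

\subsection{From configurations to polygons: a strict contraction}
\label{sec:contraction}

\begin{prop}
\label{closing}
For every spherical building $B$ we have $\Sst(B)\subset\Pol(\Cone(B))$.
\end{prop}

\begin{proof}
Let $(v_1,\dots,v_n)$ be semistable with weights $h_1,\dots,h_n$, and put $L=\sum|v_i|$. For $y_0\in C=\Cone(B)$ define
\[
y_i=y_{i-1}+v_i\quad(1\le i\le n),\qquad\Phi(y_0)=y_n .
\]
The path $y_0,\dots,y_n$ has side lengths $h_1,\dots,h_n$, by (\ref{square}).

\medskip\noindent\emph{Step 1: The path can be made almost closed.}
We have $d(y_0,y_{i-1})\le\sum_{j<i}|v_j|$. So (\ref{square}), (\ref{lipschitz}) and semistability give
\begin{align*}
|y_n|^2-|y_0|^2
&=\sum_i\bigl(2\langle y_{i-1},v_i\rangle+|v_i|^2\bigr)\\
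&\le2\sum_i\langle y_0,v_i\rangle+2\sum_{j<i}|v_j|\,|v_i|+\sum_i|v_i|^2\;\le\;L^2 .
\end{align*}
Let $0<t<1$. By (\ref{lipschitz}), the map $t\Phi$ is $t$-Lipschitz. As $C$ is complete, Banach's theorem provides a point $y_0$ with $y_0=ty_n$. For this starting point the estimate reads $(1-t^2)|y_n|^2\le L^2$, and therefore
\begin{equation}
\label{gap}
d(y_0,y_n)=(1-t)|y_n|\le L\sqrt{1-t}.
\end{equation}

\medskip\noindent\emph{Step 2: The gap can be removed.}
For $\mathbf w=(w_1,\dots,w_n)\in W^n$ let
\[
K_{\mathbf w}=\bigl\{(w_1b_1-b_n,\;w_2b_2-b_1,\;\dots,\;w_nb_n-b_{n-1}):b_1,\dots,b_n\in\De\bigr\}\subset V^n .
\]
This is a linear image of $\De^n$, so it is a finitely generated convex cone and hence closed. The sets $W^n$ and $F=Wh_1\times\dots\times Wh_n$ are finite. Thus there is $\epsilon>0$ such that, for all $p\in F$ and $\mathbf w\in W^n$,
\[
d(p,K_{\mathbf w})<\epsilon\quad\Longrightarrow\quad p\in K_{\mathbf w}.
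\]

Apply Step 1 with $L\sqrt{1-t}<\epsilon$. For $1\le i\le n$ write $y_i=c_i(a_i)$ with a sector $c_i$ and $a_i\in\De$. Put $c_0=c_n$, so that $y_0=c_0(ta_n)$, and let $w_i=\delta(c_{i-1},c_i)$. By (\ref{length}),
\[
p=(w_1a_1-ta_n,\;w_2a_2-a_1,\;\dots,\;w_na_n-a_{n-1})
\]
lies in $F$. Replacing $ta_n$ by $a_n$ turns $p$ into a point of $K_{\mathbf w}$, and by (\ref{gap}) this moves $p$ by $(1-t)|a_n|<\epsilon$. Hence $p\in K_{\mathbf w}$. So there are $b_i\in\De$, $i\in\Z/n\Z$, with $(w_ib_i-b_{i-1})^+=h_i$ for all $i$. By (\ref{length}), the points $c_i(b_i)$ form an $n$-gon with side lengths $h_1,\dots,h_n$.
\end{proof}

\subsection{Proofs of the theorems}
\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{chain}]
The three inclusions are Lemma \ref{gauss}, Proposition \ref{closing} and Proposition \ref{transfer}, with $B=\tits X$.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main}]
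Theorem \ref{chain} gives $\Pol(X)\subset\Pol(X')$. As both buildings are thick, we may exchange them.
\end{proof}

\begin{proof}[Proof of Corollary \ref{weights}]
The building $\Cone(B)$ is thick and has Tits boundary $B$. Theorem \ref{chain} gives $\Pol(\Cone(B))\subset\Sst(B)\subset\Pol(X)$, and the outer sets agree by the Main Theorem.
\end{proof}

\begin{thebibliography}{BCGR}

\bibitem[AB]{AB}
P.~Abramenko, K.~Brown, \emph{Buildings: theory and applications}, Graduate Texts in Mathematics 248, Springer, 2008.

\bibitem[Ba]{Balser}
A.~Balser, \emph{Polygons with prescribed Gauss map in Hadamard spaces and Euclidean buildings}, arXiv:math/0412050.

\bibitem[BCGR]{BCGR}
N.~Bardy-Panse, C.~Charignon, S.~Gaussent, G.~Rousseau, \emph{Applications des immeubles en th\'eorie des repr\'esentations}, arXiv:1007.3803.

\bibitem[BH]{BH}
M.~Bridson, A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Grundlehren 319, Springer, 1999.

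\bibitem[Br]{Browder}
F.~Browder, \emph{Convergence of approximants to fixed points of nonexpansive nonlinear mappings in Banach spaces}, Arch.\ Rational Mech.\ Anal.\ 24 (1967), 82--90.

\bibitem[Co]{Cornut}
C.~Cornut, \emph{Filtrations and buildings}, Mem.\ Amer.\ Math.\ Soc.\ 266 (2020).

\bibitem[De]{Deodhar}
V.~Deodhar, \emph{On some geometric aspects of Bruhat orderings I. A finer decomposition of Bruhat cells}, Invent.\ Math.\ 79 (1985), 499--511.

\bibitem[GL]{GL}
S.~Gaussent, P.~Littelmann, \emph{LS galleries, the path model, and MV cycles}, Duke Math.\ J.\ 127 (2005), 35--88.

\bibitem[KLM]{KLM}
M.~Kapovich, B.~Leeb, J.~Millson, \emph{Polygons in buildings and their refined side lengths}, Geom.\ Funct.\ Anal.\ 19 (2009), 1081--1100; arXiv:math/0406305. Numbering refers to the version dated November 6, 2005.

\bibitem[KL]{KL}
B.~Kleiner, B.~Leeb, \emph{Rigidity of quasi-isometries for symmetric spaces and Euclidean buildings}, Publ.\ Math.\ IH\'ES 86 (1997), 115--197.

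\bibitem[Ku]{Kumar}
S.~Kumar, \emph{Additive eigenvalue problem (a survey)}, with an appendix by M.~Kapovich, arXiv:1305.4697.

\bibitem[Pa]{Parreau}
A.~Parreau, \emph{Immeubles affines: construction par les normes et \'etude des isom\'etries}, Contemp.\ Math.\ 262 (2000), 263--302.

\bibitem[Ra]{Ramos}
C.~Ramos-Cuevas, \emph{The generalized triangle inequalities in thick Euclidean buildings of rank 2}, arXiv:1009.1316.

\end{thebibliography}

\end{document}
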